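# UNIVERSAL COVERINGS OF KÄHLER ORBIFOLDS AND THEIR PROJECTIVE QUOTIENTS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

• We determine to what extent the universal covering of a compact Kähler manifold, or orbifold, is also that of a projective one.

Let $(X|\Delta)$ be a smooth geometric orbifold with finite multiplicities, with $X$ compact Kähler. Write $G$ for its fundamental group and $\widetilde X$ for its universal covering. Campana begins [Ca 09] with two questions, which he studies there for solvable $G$.

1. Is $G$ commensurable with the fundamental group of a compact Kähler, or even projective, manifold of the same dimension as $X$?
2. After a bimeromorphic change of model, is $\widetilde X$ the universal covering of a compact Kähler space $Y$ with quotient singularities? Can $Y$ be projective if $\widetilde X$ is not covered by compact subvarieties of positive dimension?

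We answer both with no assumption on $G$.

**A.** If $\widetilde X$ is not covered by compact subvarieties, it is bimeromorphic to a simply connected manifold $M$ on which $G$ acts properly with a projective quotient. This action is an arbitrarily small deformation of the deck action inside $\mathrm{Aut}(M)$. If $\Delta=0$, the quotient is a projective manifold with universal covering $M$ (Theorem 5.2).

**B.** If moreover $\Delta=0$, and $K_X$ is nef or $X$ has no rational curve, no change of model is needed. Then $X$ has arbitrarily small projective deformations whose universal covering is biholomorphic to $\widetilde X$ (Theorem 5.4). In particular, **every contractible complex manifold that covers a compact Kähler manifold also covers a projective manifold.**

**C.** The group $G$ is always the fundamental group of a smooth projective surface (Theorem 5.3). This answers Question 1.

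**D.** The first part of Question 2 has a negative answer. There is a projective orbifold surface whose universal covering is Stein and is not bimeromorphic to an unramified Galois covering of any compact normal space (Theorem 6.1). So the quotient in A must be allowed a branch divisor when $\Delta\neq0$.

• Statement C was known for uniformisable orbifolds, with a Kähler manifold in the conclusion [Ey 13]. It was known for projective orbifolds by Hu and Wu [HW 26], who use a construction of [O 26b]. For $\Delta=0$ it is the theorem of Jiang and Li [JL 26b], which rests on the abelianity theorem [O 26a]. The linear case and the case of threefolds are in [Cl 18] and [CHL 19].

These works compare fundamental groups or deform torus fibrations. Our §3 follows the strategy of [JL 26b], and Lemma 4.1 is an orbifold form of their splitting result, with a different proof. Two further steps give control of the covering itself.

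- The $(0,0)$-part of a harmonic form maps $\widetilde X$ properly and meromorphically onto a vector bundle, across all singular fibres (§4).
- The change of polarisation needed for projectivity can be absorbed by the translation part of the action. The bundle then stays the same as a complex manifold (§5).

Statement D uses Deligne's non-residually finite central extensions, in the manner of Toledo [T 93], Catanese–Kollár [CK 92] and Nori.

Statements A, B and C depend on recent preprints, through the results listed in §2.3. Statement D uses only classical results. We do not settle the last question of [Ca 09], on the irregularity of finite coverings (see §7).

## 2. Reminders on orbifolds and group actions

### 2.1. Fundamental group and universal covering

Write $\Delta=\sum(1-1/m_j)D_j$, with normal crossing support. The group $G$ is the quotient of $\pi_1(X-\mathrm{Supp}\,\Delta)$ by the normal subgroup generated by the $m_j$-th powers of meridians of the $D_j$. The space $\widetilde X$ is normal, and $G$ acts on it faithfully and properly with quotient $X$ [Ca 09, §2].

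We say that $\widetilde X$ is **not covered by compact subvarieties** if no compact irreducible subvariety of positive dimension passes through a very general point. Two possibly noncompact spaces are **bimeromorphic** if they have a common proper modification.

### 2.2. $G$-manifolds

Let $G$ be any discrete group. A **$G$-manifold** is a connected complex manifold $P$ with a holomorphic, proper and cocompact action of $G$. The action may have a finite kernel.

We call $P$ **Kähler** if it has an invariant Kähler form, and **polarised** if such a form has rational class in $H^2(P/G,\mathbb R)$. In the polarised case $P/G$ is projective, by the Kodaira–Baily theorem [Ba 57].

For a finite-dimensional real representation $W$, invariant $W$-valued forms compute the equivariant cohomology $H^*_G(P,W)$. Poincaré duality and harmonic theory hold as on any compact orbifold. If $P$ is simply connected, then
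$$H^1(G,W)\cong H^1_G(P,W),\qquad H^2(G,W)\hookrightarrow H^2_G(P,W).\tag{1}$$

### 2.3. Results used

Let $F$ be compact Kähler and $D\subset F$ a simple normal crossing divisor. The manifold $F-D$ is **special** if no rank one subsheaf of $\Omega^p_F(\log D)$, for $p>0$, has Iitaka dimension $p$. In that case $F$ is special too.

**(R1)** Let $a:X'\to B$ be a holomorphic model of the algebraic reduction of a compact Kähler manifold, and let $D\subset X'$ be a simple normal crossing divisor. For a very general fibre $F$, the manifold $F-D$ is special. See [Ca 04, Theorem 2.39], and [Ca 09, §6.1] for the version with boundary. Finite étale coverings of special manifolds are special [Ca 11, Proposition 10.11].

**(R2)** The Albanese map of a special compact Kähler manifold is surjective with connected fibres [Ca 04]. Consequently the torsion-free nilpotent quotients of its fundamental group are abelian [Ca 95].

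**(R3)** If $F-D$ is special, then $\pi_1(F-D)$ is virtually nilpotent [JL 26a, Theorem 1.1]. When $\Delta=0$ we need only the compact case, which is [O 26a, Theorem 1.1].

**(R4)** Let $f:Z\to R$ be a proper surjective holomorphic map with connected fibres, from a Kähler manifold to a simply connected manifold. Let $U\subset R$ be a dense Zariski open set over which $f$ is smooth. For $b\in U$, the image of $H^1(Z,\mathbb R)$ in $H^1(Z_b,\mathbb R)$ is the space of $\pi_1(U)$-invariants. This follows from Saito's decomposition theorem [Sa 90], and is a case of [JL 26b, Proposition 4.1].

**(R5)** Consider a polarised real variation of Hodge structure on a Zariski open subset of a compact Kähler manifold. Its monodromy is semisimple, its isotypic components are subvariations, and the Hodge components of a global flat tensor are flat ([Sc 73, §7], [De 87, §1]).

**(R6)** Let $\mathcal B$ be a smooth connected proper Deligne–Mumford stack with projective coarse space. Any surjection $\Lambda\to\pi_1(\mathcal B)$ with finite kernel is induced by a morphism $S\to\mathcal B$, with $S$ smooth projective and $\pi_1(S)=\Lambda$. This is [JL 26b, Proposition 2.2], applied to the algebraic gerbe that the proof of their Proposition 3.1 attaches to the group extension. We use it only for Theorem 5.3.

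## 3. Algebraic reduction and universal covering

### 3.1. The base

Let $X\dashrightarrow B$ be the algebraic reduction, with $B$ smooth and projective. By flattening, we may assume that every prime divisor of $X$ dominates either $B$ or a divisor of $B$. Further blow-ups of $B$ preserve this property.

Choose a Kähler modification $X'\to X$ on which the map is holomorphic. Choose it so that a simple normal crossing divisor $D\subset X'$ contains the exceptional locus and the inverse image of $\mathrm{Supp}\,\Delta$. Over a dense Zariski open set $B^\circ\subset B$, the complement of $D$ is a locally trivial fibration
$$X^\circ\longrightarrow B^\circ$$
with connected fibre $F^\circ$. After shrinking $B^\circ$ and blowing up outside it, $B-B^\circ=\bigcup B_i$ is a simple normal crossing divisor. We regard $X^\circ$ as a Zariski open subset of $X-\mathrm{Supp}\,\Delta$.

Let $K$ be the image of $\pi_1(F^\circ)$ in $G$. It is finitely generated and normal, and $Q:=G/K$ is a quotient of $\pi_1(B^\circ)$.

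**Lemma 3.1.** *The meridian $\gamma_i$ of $B_i$ has finite order $n_i$ in $Q$. The group $Q$ is the fundamental group of the root stack $\mathcal B$ of orders $n_i$ along the $B_i$.*

**Proof.** Some prime divisor of $X'$ dominates $B_i$. Its meridian has finite order in $G$, because it lies in the stabiliser of a point of $\widetilde X$. It maps to a conjugate of a positive power of $\gamma_i$. Thus $n_i$ is finite.

The kernel of $\pi_1(X^\circ)\to G$ is normally generated by powers of meridians of prime divisors of $X$. By our choice of $B$, each of these maps to $1$ or to a conjugate of a power of some $\gamma_i$. So the kernel of $\pi_1(B^\circ)\to Q$ is normally generated by powers of the $\gamma_i$, hence by the $\gamma_i^{n_i}$. $\square$

Let $\widetilde B\to B$ be the corresponding normal branched covering with group $Q$. It is the coarse space of the universal covering of $\mathcal B$. Let $\widetilde X'\to X'$ be the normal $G$-covering induced by $\widetilde X$. There is an equivariant holomorphic map $\widetilde X'\to\widetilde B$.

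Both spaces carry invariant Kähler forms. Indeed, pull back a Kähler form from $X'$ or $B$, and add a small multiple of $dd^c$ of an invariant function built from local strictly plurisubharmonic functions by a partition of unity.

Now resolve singularities and indeterminacies equivariantly. Cocompactness allows this with finitely many blow-ups, and we give the exceptional divisors small rational weights in the Kähler classes. We obtain:

- a polarised $Q$-manifold $\widehat B$, which is a modification of $\widetilde B$;
- a Kähler $G$-manifold $(P,\omega)$, with a proper modification $p:P\to\widetilde X$ and an equivariant holomorphic map $\pi:P\to\widehat B$.

These modifications are isomorphisms over $B^\circ$ and $X^\circ$ respectively.

**Lemma 3.2.** *The manifolds $P$ and $\widehat B$ are simply connected.*

**Proof.** Let $P^\circ\subset P$ lie over $X^\circ$. Its fundamental group is the kernel of $\pi_1(X^\circ)\to G$, so it is normally generated by small loops around divisors of $\widetilde X$. These loops bound in $P$, since $p$ is an isomorphism over the general point of each such divisor. Hence $\pi_1(P)=1$.

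The map $\pi|_{P^\circ}$ is a fibration with connected fibres over a dense Zariski open subset of $\widehat B$. Therefore $\pi_1(P)$ surjects onto $\pi_1(\widehat B)$. $\square$

### 3.2. The fibres

By (R1) and (R3), $K$ is virtually nilpotent. Choose a characteristic, torsion-free nilpotent subgroup $A\subset K$ of finite index, and set $\Lambda:=G/A$.

The group $A$ acts freely on $P$, so $\pi_1(P/A)=A$. Both $P/A$ and $\widehat B$ are $\Lambda$-manifolds. The equivariant map
$$f:P/A\longrightarrow\widehat B$$
is therefore proper. Its general fibre $F_b$ is a compact Kähler manifold that compactifies the connected covering of $F^\circ$ with group $K/A$. In particular, $\pi_1(F_b)\to A$ is surjective.

**Lemma 3.3.** *For very general $b$, the manifold $F_b$ is special. The group $A$ is free abelian.*

**Proof.** The first assertion follows from (R1), and the second then follows from (R2). $\square$

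Put $V:=A\otimes\mathbb R$. The group $G$ acts on $V$ by conjugation, through $\Lambda$.

### 3.3. The Hodge structure on $V$

**Proposition 3.4.** *There are a $G$-invariant symplectic form $q$ on $V$ and an equivariant holomorphic map $b\mapsto J_b$ from $\widetilde B$ to the Siegel space of $(V,q)$. Thus $J_b$ is a complex structure with*
$$q(J_bv,J_bw)=q(v,w),\qquad q(v,J_bv)>0\quad(v\ne0).$$
*For general $b$, the natural map $H_1(F_b,\mathbb R)\to(V,J_b)$ is a morphism of Hodge structures.*

**Proof.** Choose a dense Zariski open set $B^1\subset B^\circ$ such that $f$ is smooth over its inverse image $U\subset\widehat B$. Let $X^1\subset X^\circ$ and $P^1\subset P^\circ$ lie over $B^1$.

The spaces $H^1(F_b,\mathbb R)$ form an equivariant variation of Hodge structure on $U$, with a real polarisation given by $\omega$. Its pull-back to $P^1$ descends to $X^1$.

By (R4), $V^*\subset H^1(F_b,\mathbb R)$ is the space of invariants of $\pi_1(U)$. Since $\pi_1(P^1)$ surjects onto $\pi_1(U)$, it is also the space of invariants of the normal subgroup $\pi_1(P^1)$ of $\pi_1(X^1)$. It is therefore a sum of isotypic components. By (R5) it is a subvariation, and it inherits the polarisation. Dualising gives $q$, and $J_b$ for $b\in U$.

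Siegel space is a bounded convex domain and $\widetilde B$ is normal. So $J$ extends holomorphically to $\widetilde B$, with values in the closure of the domain. By the maximum principle it takes no boundary value. $\square$

We write $V_{\mathbb C}=V_b^{-1,0}\oplus V_b^{0,-1}$ for the eigenspaces of $J_b$ with eigenvalues $i$ and $-i$.

By semisimplicity, $V=V_u\oplus V_n$. Here $V_u$ is the sum of the irreducible subrepresentations on which $G$ has relatively compact image, and $V_n$ is the sum of the others. By (R5) and continuity, both summands are stable under every $J_b$. They are orthogonal for every invariant bilinear form, since $V_u$ and $V_n^*$ have no common constituent.

**Lemma 3.5.** *Every $G$-invariant real alternating form $q'$ on $V_n$ is invariant under all the $J_b$.*

**Proof.** Let $\eta$ be the Hodge component of $q'$ that pairs $V_n^{-1,0}$ with itself. By (R5), applied on $X^1$, it is a constant $G$-invariant form. Its kernel $N\subset V_n\otimes\mathbb C$ is thus $G$-stable, and it contains $V_{n,b}^{0,-1}$.

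Consider the orthogonal of $N$ for the invariant Hermitian form $iq(v,\bar w)$. It is $G$-stable and lies in $V_{n,b}^{-1,0}$, where that form is definite. It is therefore a unitary subrepresentation of $V_n\otimes\mathbb C$, hence zero. So $\eta$ and $\bar\eta$ vanish, which is the assertion. $\square$

## 4. The linear model of the universal covering

Let $R$ be a $\Lambda$-manifold with an equivariant holomorphic map to $\widetilde B$. Let $E_R$ be the total space of the holomorphic vector bundle $V_{\mathbb C}/V^{0,-1}$ on $R$. As a real manifold,
$$E_R=R\times V.$$
Constant sections are holomorphic. So the complex structure at $(r,v)$ is the sum of that of $T_rR$ and of $J_r$.

A cocycle $c\in Z^1(G,V)$ defines a holomorphic action
$$\rho_c(g)(r,v)=(gr,\ gv+c(g)).$$
Suppose that $c|_A$ embeds $A$ as a lattice in $V$. Then $E_R/A$ is a bundle of compact tori over $R$, and $(E_R,\rho_c)$ is a $G$-manifold.

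We set
$$M:=E_{\widehat B},\qquad \mathcal Z:=\{c\in Z^1(G,V):\ c(a)=a\text{ for all }a\in A\}.$$
The manifold $M$ is simply connected by Lemma 3.2.

### 4.1. Splitting the extension

**Lemma 4.1.** *The set $\mathcal Z$ is not empty.*

**Proof.** In view of the exact sequence
$$H^1(G,V)\to\mathrm{Hom}_\Lambda(A,V)\to H^2(\Lambda,V)\to H^2(G,V),$$
it suffices to show that the last arrow is injective. By (1) and Lemma 3.2, it is enough to show that
$$f^*:H^2_\Lambda(\widehat B,V)\to H^2_\Lambda(P/A,V)=H^2_G(P,V)$$
is injective.

Let $\beta\ne0$ be a class in the source. By Poincaré duality there is a class $\beta'$ with coefficients in $V^*$ such that $\int_{\widehat B/\Lambda}\beta\wedge\beta'\neq0$. Put $d=\dim F_b$. Taking integrals in the orbifold sense, we have
$$\int_{P/G}f^*\beta\wedge f^*\beta'\wedge\omega^d=\Big(\int_{F_b}\omega^d\Big)\int_{\widehat B/\Lambda}\beta\wedge\beta'\ne0.$$
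Hence $f^*\beta\neq0$. $\square$

### 4.2. The map to $M$

**Theorem 4.2.** *There are a cocycle $c_0\in\mathcal Z$ and a holomorphic map $\psi:P\to M$ over $\widehat B$, equivariant for $\rho_{c_0}$. The map $\psi$ is proper and surjective, with connected fibres. It is a modification if $\widetilde X$ is not covered by compact subvarieties.*

**Proof.** View $V$ as an equivariant polarised variation of weight $-1$ on all of $P$. Represent the class of an element of $\mathcal Z$ by an invariant harmonic $V$-valued $1$-form $\theta$.

By Deligne's Kähler identities [Z 79, §2], the Laplacian preserves the total Hodge type. These identities are local, so they apply to invariant forms on $P$. In particular the component
$$\theta^{0,0}\in\mathcal A^{1,0}(V^{-1,0})\oplus\mathcal A^{0,1}(V^{0,-1})$$
is closed. It is real, and its type says that it is complex linear as a map $T_xP\to(V,J_{\pi(x)})$.

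Since $P$ is simply connected, $\theta^{0,0}=du$ for some $u:P\to V$. Invariance gives
$$u(gx)=gu(x)+c_0(g)$$
for a cocycle $c_0$. The map $\psi:=(\pi,u):P\to M$ has complex linear differential. It is therefore holomorphic, and it is equivariant for $\rho_{c_0}$.

We next check that $c_0\in\mathcal Z$. On a general fibre $F_b$ the variation is constant. The class of $\theta|_{F_b}$ is the natural map $H_1(F_b,\mathbb R)\to V$, which has type $(0,0)$ by Proposition 3.4. By the Hodge decomposition on $F_b$, the form $\theta^{0,0}|_{F_b}$ has the same class. As $\pi_1(F_b)$ surjects onto $A$, we get $c_0(a)=a$ for all $a\in A$.

Thus $(M,\rho_{c_0})$ is a $G$-manifold, and the equivariant map $\psi$ is proper.

The fibres of $\psi$ over $\{b\}\times V$ are those of the induced map $F_b\to(V,J_b)/A$. Up to translation, this is the Albanese map of $F_b$ followed by a homomorphism of tori. The homomorphism is surjective on integral first homology, so it is surjective with connected kernel.

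By Lemma 3.3 and (R2), the composite is surjective with connected fibres for very general $b$. Hence $\psi$ is surjective. Its Stein factorisation has degree one over the normal space $M$, so all its fibres are connected.

Finally, if $\dim P>\dim M$, the images under $p$ of the general fibres of $\psi$ are compact subvarieties of positive dimension through the general points of $\widetilde X$. This proves the last assertion. $\square$

## 5. Projective quotients

### 5.1. Deforming the action

**Proposition 5.1.** *There are cocycles $c\in Z^1(G,V)$, arbitrarily close to $c_0$, with the following property: $(E_R,\rho_c)$ is a polarised $G$-manifold for every polarised $\Lambda$-manifold $R$ mapping equivariantly to $\widetilde B$.*

**Proof.** We proceed in three steps.

*First step: rational approximation.* Since $G$ is finitely generated, $\mathcal Z$ is a finite-dimensional affine space defined over $\mathbb Q$. Choose $c'\in\mathcal Z$ close to $c_0$, with values in $A\otimes\mathbb Q$.

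The space of invariant alternating forms on $V$ is also defined over $\mathbb Q$. Choose a rational element $q'$ close to $q$. By Lemma 3.5, $q'|_{V_n}$ is invariant under every $J_b$. If $q'$ is close enough to $q$, then $q'(v,J_bv)>0$ for all nonzero $v\in V_n$ and all $b$ in a compact fundamental set. By invariance this holds for all $b$. So
$$q'':=q|_{V_u}\oplus q'|_{V_n}$$
is an invariant real polarisation of every $J_b$.

*Second step: the unitary part.* On $V_u$, write $q'(v,w)=q(Sv,w)$. The endomorphism $S$ is close to the identity and commutes with $G$. Since both forms are alternating, $q(Sv,w)=q(v,Sw)$.

Let $T=S^{1/2}$ on $V_u$, defined by the binomial series, and let $T$ be the identity on $V_n$. Then $T$ commutes with $G$, and
$$q''(Tv,Tw)=q'(v,w)\qquad(v,w\in V).\tag{2}$$
Set $c:=T\circ c'$. This is a cocycle close to $c_0$, and $c(A)=T(A)$ is a lattice.

*Third step: the Kähler class.* Let $\omega_R$ be an invariant Kähler form on $R$ with rational class. Regard $q''$ as a constant $2$-form on $V$. On $E_R=R\times V$, the form
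$$\omega_R+q''$$
is closed, of type $(1,1)$, positive, and invariant under $\rho_c$.

The differential $dv$ of the projection to $V$ is an invariant closed $V$-valued $1$-form. It represents the image of $[c]\in H^1(G,V)$. So the class of $q''=\frac12q''(dv\wedge dv)$ is the image of
$$\tfrac12\,q''([c]\cup[c])=\tfrac12\,q'([c']\cup[c'])\in H^2(G,\mathbb Q),$$
where the equality is (2). Thus $\omega_R+q''$ has rational class. $\square$

The complex structures $J_b$ have not been changed. The manifold $E_R$ is therefore the same before and after the deformation.

### 5.2. Universal coverings and fundamental groups

**Theorem 5.2.** *Let $(X|\Delta)$ be a smooth compact Kähler orbifold with finite multiplicities. There are a simply connected $G$-manifold $(M,\rho_0)$ and an equivariant meromorphic map $\widetilde X\dashrightarrow M$, proper and surjective with connected fibres, such that:*

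1. *The action $\rho_0$ is a limit of proper cocompact actions $\rho:G\to\mathrm{Aut}(M)$ for which $M/\rho(G)$ is projective.*
2. *If $\widetilde X$ is not covered by compact subvarieties, the map is bimeromorphic and these actions are faithful. So $\widetilde X$ is bimeromorphic to the universal covering of a projective orbifold with group $G$.*
3. *If in addition $\Delta=0$, these actions are free. Then $M$ is the universal covering both of a manifold bimeromorphic to $X$ and of a projective manifold.*

**Proof.** Take $\psi\circ p^{-1}$ and $\rho_0=\rho_{c_0}$ from Theorem 4.2. Assertion 1 is Proposition 5.1 for $R=\widehat B$.

If $\rho_c(g)$ has a fixed point, then $g$ has finite order. On the finite group $\langle g\rangle$, the cocycle $c-c_0$ is a coboundary. So $\rho_c(g)$ is conjugate to $\rho_0(g)$ by a translation. Hence $\rho_c$ is faithful, or free, whenever $\rho_0$ is. Together with Theorem 4.2, this gives assertion 2.

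For assertion 3, the space $P/G$ is a manifold with fundamental group $G$, and $P/G\to M/\rho_0(G)$ is a resolution of quotient singularities. It induces an isomorphism of fundamental groups [Ko 93, 7.8]. By [Ar 68], the kernel of this homomorphism is generated by the elements having a fixed point in $M$. So $\rho_0$ is free. $\square$

**Theorem 5.3.** *For every smooth compact Kähler orbifold with finite multiplicities, $\pi_1(X|\Delta)$ is the fundamental group of a smooth projective surface.*

**Proof.** By Lemma 3.1 and (R6), there is a morphism $S\to\mathcal B$ from a projective manifold which induces $\Lambda\to Q$. The universal covering $R$ of $S$ is a polarised $\Lambda$-manifold with free action, and it maps equivariantly to $\widetilde B$.

Take $c$ as in Proposition 5.1. The action $\rho_c$ on $E_R$ is free: a stabiliser lies in $A$, which acts by a lattice of translations. As $E_R$ is simply connected, $E_R/\rho_c(G)$ is a projective manifold with group $G$. A general complete intersection surface in its product with $\mathbb P^2$ has the same group. $\square$

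If $n=\dim X\ge2$, the product of this surface with $\mathbb P^{n-2}$ answers Question 1, with an isomorphism in place of commensurability. For $n=1$, a subgroup of finite index of $G$ is classically the group of a curve.

### 5.3. Minimal and aspherical manifolds

**Theorem 5.4.** *Let $X$ be a compact Kähler manifold whose universal covering is not covered by compact subvarieties. Assume that $K_X$ is nef, or that $X$ contains no rational curve. Then there is a smooth proper family $(X_t)_{t\in\mathcal N}$ over a ball, with $X_0=X$, such that:*

1. *The universal covering of every $X_t$ is biholomorphic to $\widetilde X$.*
2. *Every neighbourhood of $0$ contains a $t$ for which $X_t$ is projective.*

We first transfer the translations of $M$ to $\widetilde X$.

**Lemma 5.5.** *Under these assumptions, the action of $V_{\mathbb C}$ on $M$ by translation along constant sections induces a holomorphic action $\tau$ on $\widetilde X$. It satisfies $g\tau_vg^{-1}=\tau_{gv}$.*

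**Proof.** Both $p:P\to\widetilde X$ and $\psi:P\to M$ are proper modifications of manifolds. Write
$$K_P=p^*K_{\widetilde X}+D_p=\psi^*K_M+D_\psi.$$
The effective divisors $D_p$ and $D_\psi$ have the exceptional loci as supports. We claim that $\mathrm{Supp}\,D_\psi\subset\mathrm{Supp}\,D_p$.

- If $K_X$ is nef, then $D_\psi-D_p$ is $\psi$-nef and $\psi_*(D_p-D_\psi)\geq0$. The negativity lemma gives $D_p\ge D_\psi$.
- If $X$ has no rational curve, recall that each component of $D_\psi$ is covered by rational curves, because $M$ is smooth. The map $p$ must contract these curves, so the component is $p$-exceptional.

Hence $\psi\circ p^{-1}$ is an open embedding on $W:=\widetilde X-p(D_p)$, and the complement of $W$ has codimension at least $2$.

For $v\in V_{\mathbb C}$, transport to $W$ the vector field that generates translation by $v$. It extends to a field $\xi_v$ on $\widetilde X$ by Hartogs' theorem. These fields commute, depend linearly on $v$, and satisfy $g_*\xi_v=\xi_{gv}$. In particular they descend to $\widetilde X/A$.

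It remains to prove that they are complete. We keep the letter $p$ for $P/A\to\widetilde X/A$. Take $x\in W/A$ over $b\in\widehat B$. For small time, its trajectory lies in the compact analytic set $p(f^{-1}(b))$. By analytic continuation it stays there, so it exists for all time.

Since $p$ and $f$ are proper, these trajectories remain in a fixed compact set when $x$ ranges over a relatively compact subset of $\widetilde X/A$. By density of $W$ and continuous dependence on initial conditions, every trajectory in $\widetilde X/A$ remains in a compact set. So the fields are complete there, and hence on $\widetilde X$. $\square$

**Proof of Theorem 5.4.** For $t\in Z^1(G,V_{\mathbb C})$, put
$$\sigma_t(g):=\tau_{t(g)}\circ g.$$
This is an action of $G$ on $\widetilde X$ which depends holomorphically on $t$. It corresponds to the action $\rho_{c_0+t}$ on $M$, where complex vectors act through their images in $V_{\mathbb C}/V^{0,-1}$.

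Let $\mathcal N$ be a small ball around $0$. For $t\in\mathcal N$, the group $A$ acts by a lattice on every fibre of $M\to\widehat B$. This holds over a compact fundamental set by continuity, and then everywhere because $A$ is normal in $G$. Thus $G$ acts properly on $M\times\mathcal N$, with quotient proper over $\mathcal N$.

The graph of $\widetilde X\dashrightarrow M$ is invariant and proper over both factors. So the same two properties hold for $\widetilde X\times\mathcal N$.

The action on $\widetilde X\times\mathcal N$ is free. Indeed, if $g$ has finite order, then $t$ is a coboundary on $\langle g\rangle$, and $\sigma_t(g)$ is conjugate to the deck transformation $g$.

The manifolds $X_t:=\widetilde X/\sigma_t(G)$ therefore form a smooth proper family. They are Kähler after shrinking $\mathcal N$, by Kodaira–Spencer.

Take $t=c-c_0$, with $c$ as in Proposition 5.1. Then $X_t$ is bimeromorphic to the projective variety $M/\rho_c(G)$. Being Kähler and Moishezon, it is projective. $\square$

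**Corollary 5.6.** *Theorem 5.4 applies if $\widetilde X$ has no compact subvariety of positive dimension. In particular it applies if $\widetilde X$ is Stein, or if $\pi_2(X)\otimes\mathbb Q=0$, and so to every aspherical compact Kähler manifold.*

**Proof.** A rational curve in $X$ would lift to $\widetilde X$. If $\pi_2(X)\otimes\mathbb Q=0$, the Kähler form is exact on $\widetilde X$, which excludes compact subvarieties of positive dimension. $\square$

## 6. A universal covering with no free compact quotient

**Theorem 6.1.** *There are a smooth projective surface $S$ and a smooth curve $D\subset S$ such that the universal covering $\widetilde X$ of $(S|\frac23D)$ has the following properties.*

1. *It is a Stein manifold.*
2. *Let $W$ be a normal space bimeromorphic to $\widetilde X$. Every group acting faithfully, properly and cocompactly on $W$ by biholomorphisms contains an element of order $3$ which fixes a curve pointwise.*

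*Hence no such $W$ is the universal covering of a compact complex space, even if one allows coverings that are only étale in codimension one.*

### 6.1. Construction

Let $\Gamma\subset\mathrm{Sp}(6,\mathbb Z)$ be the principal congruence subgroup of level $3$, which is torsion-free. Let $\mathfrak H$ be the Siegel space of genus $3$. The variety $\Gamma\backslash\mathfrak H$ is smooth of dimension $6$, and the boundary of its Satake compactification has dimension $3$.

Four general hyperplane sections of the compactification therefore cut out a smooth projective surface $S\subset\Gamma\backslash\mathfrak H$. By the Lefschetz theorem of [GM 88], $\pi_1(S)=\Gamma$. Its universal covering $\widetilde S$ is a closed submanifold of $\mathfrak H$, so it is Stein and Kobayashi hyperbolic.

Let $\lambda$ be the determinant of the Hodge bundle on $S$. It is ample. The fundamental group of the complement $\lambda^\times$ of its zero section is the central extension
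$$1\to\mathbb Z\to\widetilde\Gamma\to\Gamma\to1$$
induced by the universal covering of $\mathrm{Sp}(6,\mathbb R)$. Indeed, $\lambda$ is associated with the determinant of $U(3)$, which is an isomorphism on $\pi_1$. By Deligne's theorem [De 78], every subgroup of finite index of $\widetilde\Gamma$ contains $2\mathbb Z$.

Choose $k$ prime to $3$ with $\lambda^k$ very ample, and a section $s$ of $\lambda^k$ with smooth zero curve $D$. Let $G=\pi_1(S|\frac23D)$, and let $\delta\in G$ be a meridian of $D$.

**Lemma 6.2.** *We have $G\cong\widetilde\Gamma/3\mathbb Z$. The element $\delta$ is central of order $3$, and belongs to every subgroup of finite index of $G$.*

**Proof.** The affine surface $S-D$ has a handle decomposition with handles of index at most $2$. So its fundamental group is a quotient of that of the normal circle bundle of $D$. The meridian is therefore central, and the kernel of $G\to\Gamma$ is $\langle\delta\rangle$, with $\delta^3=1$.

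Let $\widetilde\Gamma_k=\pi_1((\lambda^k)^\times)$, which is again a central extension of $\Gamma$ by $\mathbb Z$. The section $s$ induces a homomorphism $G\to\widetilde\Gamma_k/3\mathbb Z$ over $\Gamma$. It sends $\delta$ to a generator of $\mathbb Z/3\mathbb Z$, so it is an isomorphism.

The $k$-th power map $\lambda^\times\to(\lambda^k)^\times$ induces multiplication by $k$ on the central subgroups $\mathbb Z$. It thus gives $\widetilde\Gamma/3\mathbb Z\cong\widetilde\Gamma_k/3\mathbb Z$. The last assertion follows from Deligne's theorem, since $2$ generates $\mathbb Z/3\mathbb Z$. $\square$

Thus $\widetilde X\to\widetilde S$ is a cyclic covering of degree $3$, branched along the smooth inverse image of $D$. So $\widetilde X$ is smooth. Being finite over $\widetilde S$, it is Stein and hyperbolic.

The fixed curve $C$ of $\delta$ is the $\Gamma$-covering of $D$. It is connected because $\pi_1(D)\to\Gamma$ is surjective. The curve $D$ has genus at least $2$, and this surjection is not injective, since $\Gamma$ contains $\mathbb Z^2$. Hence $\pi_1(C)$ is a nontrivial normal subgroup of a hyperbolic surface group. It is therefore nonabelian, and $\mathrm{Aut}(C)$ is discrete.

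### 6.2. Automorphisms

**Lemma 6.3.** *The group $\mathrm{Aut}(\widetilde X)$ is discrete.*

**Proof.** As $\widetilde X$ is hyperbolic, $\mathrm{Aut}(\widetilde X)$ is a real Lie group acting properly, with faithful isotropy representations [Kb 98, Chapter 5]. Let $L$ be its identity component.

The image of $G$ under the adjoint representation is finitely generated and linear, hence residually finite. By Lemma 6.2, $\mathrm{Ad}(\delta)=1$. So $L$ commutes with $\delta$ and preserves $C$. Since $\mathrm{Aut}(C)$ is discrete, $L$ fixes $C$ pointwise.

At a point of $C$, the group $L$ preserves the two eigenlines of $\delta$ and acts trivially on the line tangent to $C$. It is therefore a compact connected subgroup of $\mathbb C^*$, so it is trivial or a circle.

Suppose it is a circle. Its normalised generator is a nonzero holomorphic vector field, invariant under $\delta$ and invariant up to sign under $G$. This field descends to $\widetilde S$, and then to an étale covering of $S$ of degree at most $2$. But a compact hyperbolic manifold has no nonzero holomorphic vector field. So $L$ is trivial. $\square$

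**Proof of Theorem 6.1.** Assertion 1 was proved in §6.1.

For assertion 2, let $H$ be a group acting on $W$ as stated. Since $\widetilde X$ is Stein and $W$ is normal, the bimeromorphic map $W\dashrightarrow\widetilde X$ is holomorphic, and it is the Remmert reduction of $W$. The action of $H$ descends to a faithful cocompact action on $\widetilde X$.

By Lemma 6.3, $\mathrm{Aut}(\widetilde X)$ is a discrete group acting properly. Its cocompact subgroup $H$ therefore has finite index. So $H\cap G$ has finite index in $G$, and contains $\delta$ by Lemma 6.2. This element fixes pointwise the strict transform of $C$ in $W$. $\square$

## 7. Questions

**Question 7.1.** Does Theorem 5.4 extend to singular minimal models of orbifolds, with locally trivial deformations?

**Question 7.2** ([Ca 09, §7.4])**.** If the finite étale coverings of a compact Kähler manifold have unbounded irregularity, does one of them fibre over a curve of genus at least $2$?

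Both conditions in Question 7.2 depend only on the fundamental group. By Theorem 5.3, the question and its orbifold version reduce to smooth projective surfaces. We have no answer in that case.

## 8. Bibliography

[Ar 68] M. A. Armstrong. The fundamental group of the orbit space of a discontinuous group. Proc. Cambridge Philos. Soc. 64 (1968), 299–301.

[Ba 57] W. Baily. On the imbedding of V-manifolds in projective space. Amer. J. Math. 79 (1957), 403–430.

[Ca 95] F. Campana. Remarques sur les groupes de Kähler nilpotents. Ann. Sci. ENS 28 (1995), 307–316.

[Ca 04] F. Campana. Orbifolds, special varieties and classification theory. Ann. Inst. Fourier 54 (2004).

[Ca 09] F. Campana. Quotients résolubles ou nilpotents des groupes de Kähler orbifoldes. arXiv:0903.0560.

[Ca 11] F. Campana. Orbifoldes géométriques spéciales et classification biméromorphe des variétés kählériennes compactes. J. Inst. Math. Jussieu 10 (2011), 809–934.

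[CK 92] F. Catanese, J. Kollár. Trento examples. Lecture Notes in Math. 1515 (1992).

[Cl 18] B. Claudon. Smooth families of tori and linear Kähler groups. Ann. Fac. Sci. Toulouse 27 (2018).

[CHL 19] B. Claudon, A. Höring, H.-Y. Lin. The fundamental group of compact Kähler threefolds. Geom. Topol. 23 (2019).

[De 78] P. Deligne. Extensions centrales non résiduellement finies de groupes arithmétiques. C. R. Acad. Sci. Paris 287 (1978), 203–208.

[De 87] P. Deligne. Un théorème de finitude pour la monodromie. Progr. Math. 67 (1987), 1–19.

[Ey 13] P. Eyssidieux. Sur l'uniformisation des orbifolds kählériens compacts. arXiv:1302.5015.

[GM 88] M. Goresky, R. MacPherson. Stratified Morse Theory. Springer, 1988.

[HW 26] W. Hu, P. Wu. Projective surfaces with infinite fundamental group and trivial profinite completion. arXiv:2611.17847.

[JL 26a] T. Jiang, J. Li. Virtual two-step nilpotency of the fundamental groups of special quasi-Kähler manifolds. arXiv:2611.14283. We use the version with this title, which covers the quasi-Kähler case.

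[JL 26b] T. Jiang, J. Li. Projective realizations of Kähler groups. arXiv:2611.39577. Numbering follows the version whose §4 is "Fibre cohomology and group extensions".

[Kb 98] S. Kobayashi. Hyperbolic Complex Spaces. Springer, 1998.

[Ko 93] J. Kollár. Shafarevich maps and plurigenera of algebraic varieties. Invent. Math. 113 (1993), 177–215.

[O 26a] OpenAI. The abelianity conjecture for special compact Kähler manifolds. Preprint, 2026, github.com/openai/math.

[O 26b] OpenAI. A projective fourfold with large fundamental group and non-Stein universal cover. Preprint, 2026, github.com/openai/math.

[Sa 90] M. Saito. Decomposition theorem for proper Kähler morphisms. Tôhoku Math. J. 42 (1990), 127–147.

[Sc 73] W. Schmid. Variation of Hodge structure: the singularities of the period mapping. Invent. Math. 22 (1973), 211–319.

[T 93] D. Toledo. Projective varieties with non-residually finite fundamental group. Publ. Math. IHÉS 77 (1993), 103–119.

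[Z 79] S. Zucker. Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincaré metric. Ann. of Math. 109 (1979), 415–476.
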